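\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sle}{\mathcal S^{\le}}
\newcommand{\Sge}{\mathcal S^{\ge}}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The effective Hamiltonian in one dimension]{The effective Hamiltonian of viscous HJ equations with an arbitrary nonlinearity in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

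\begin{abstract}
We study possibly degenerate viscous Hamilton--Jacobi equations on the line with Hamiltonian $G(p)+\beta V(x,\omega)$, where $G$ is continuous and $V$ is stationary ergodic with values in $[0,1]$. Davini and Kosygina computed the effective Hamiltonian when $G$ is a minimum of convex functions with a common minimal value and the medium satisfies a scaled hill and valley condition. We give a formula for every coercive $G$ and every medium. It shows that the order in which the effective Hamiltonian takes its values depends only on the support of the law of the medium. Under the hill and valley condition we find its intervals of monotonicity and its extreme values explicitly, and we prove that the condition is necessary. If the medium is also uniformly elliptic with finite range of dependence, we identify all flat parts. Coercivity is not needed for homogenization itself: the equation homogenizes in every medium if and only if $\sup G-\inf G\ge\beta$.
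\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\eps\to0^+$ in the viscous Hamilton--Jacobi (HJ) equation
\begin{equation}\label{hj}
\partial_tu^\eps=\eps\,a\Big(\frac x\eps,\omega\Big)\partial^2_{xx}u^\eps+G(\partial_xu^\eps)+\beta V\Big(\frac x\eps,\omega\Big),\qquad t>0,\ x\in\R.
\end{equation}
Here $\beta>0$, the processes $a$ and $V$ are stationary ergodic with values in $[0,1]$, and $\sqrt a$ and $V$ are Lipschitz. The diffusion is allowed to vanish. Unless we say otherwise, $G:\R\to\R$ is only assumed to be continuous.

In this generality we do not rely on uniqueness. Let $u_0$ be uniformly continuous. A \emph{solution with datum $u_0$} is a function $u$ such that $u-u_0$ is bounded on every strip $[0,T]\times\R$, and whose upper and lower semicontinuous envelopes equal $u_0$ at $t=0$ and are a viscosity subsolution and supersolution, respectively. Perron's method provides one. Under the usual power growth conditions on $G$ it is the unique uniformly continuous solution \cite[Proposition 2.7 and Theorem 2.8]{DK17}.

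Equation \eqref{hj} \emph{homogenizes}, with continuous \emph{effective Hamiltonian} $\cH=\cH(G)$, if the following holds almost surely. For every $u_0$, all solutions $u^\eps$ with datum $u_0$ converge locally uniformly on $[0,\infty)\times\R$ to the solution of $\partial_t\bar u=\cH(\partial_x\bar u)$ with datum $u_0$.

\subsection{Literature review}
For convex Hamiltonians homogenization holds in all dimensions; see \cite{AT} and its references. Without convexity it can fail in dimensions $d\ge2$ \cite{Z,FS,FFZ}. On the line, the inviscid coercive case was settled in \cite{ATY,Gao}.

For viscous equations on the line, a hill and valley condition was introduced in \cite{YZ,KYZ}. Under a scaled form of it, Davini and Kosygina \cite[Theorem 2.1]{DK} treated $G=G^-\wedge G^+$. Their functions $G^\pm$ are convex with power growth, attain the minimal value $0$ at points $c_-\le c_+$, and cross at a point $\widehat p\in[c_-,c_+]$. They proved that \eqref{hj} homogenizes and that
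\begin{equation}\label{DKformula}
\cH(G)=\begin{cases}
\cH(G^-)&\text{on }(-\infty,c_-),\\
\cH(G^-)\wedge\cH(G^+)\wedge\widehat\lambda&\text{on }[c_-,c_+],\\
\cH(G^+)&\text{on }(c_+,\infty),
\end{cases}
\end{equation}
where $\widehat\lambda=\beta\vee G(\widehat p)$. If $\beta\ge G(\widehat p)$, the middle line equals $\beta$. They also treated finitely many convex wells with the same minimal value.

The homogenization part of this theorem has since been extended. Davini, Kosygina and Yilmaz \cite{DKY} allowed general superlinear $G$ when $a>0$. Davini \cite{D1} and Kosygina and Yilmaz \cite{KY2} removed the hill and valley condition when $a>0$. Jin \cite{Jin} then removed the positivity of $a$ by a stability argument. The last three papers allow Hamiltonians that are not of separated form. They require coercivity and local Lipschitz continuity in $p$, together with power growth or a Lipschitz bound on solutions.

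Less is known about the function $\cH$. As is pointed out in \cite{KY2}, the general theory gives only its basic properties. Quasiconvexity of $G$ passes to $\cH$ under the hill condition \cite{Y2,D2} or when $a$ vanishes somewhere \cite{D3}, but it can be lost in periodic media \cite{KY1}. The inductive gluing procedures of \cite{ATY} for $a\equiv0$ and of \cite{DKY} for $a>0$ give detailed information when $G$ has finitely many local extrema. They are the closest predecessors of Corollary \ref{shape} below. For $a\equiv0$ and a double-well $G$, Yilmaz \cite{Y1} found the heights of all flat parts of $\cH$, some of which depend on the law of $V$.

\subsection{Discussion of the main results}
We extend both parts of the theorem of \cite{DK} and determine which hypotheses are needed.

Theorem \ref{main1} identifies the functions $G$ for which \eqref{hj} homogenizes in every medium: they are those with oscillation at least $\beta$. Such a $G$ may be bounded, unbounded below, or of arbitrarily fast growth, and no gradient bound is used.

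Theorem \ref{main2} gives a formula for $\cH$ in an arbitrary medium. The successive points at which $\cH$ reaches prescribed levels are the means of explicitly defined stationary processes.

Theorem \ref{main3} separates the roles of hills and valleys. The hill condition is equivalent to an identity for the minima of $\cH$, and the valley condition to an identity for its maxima. Together these identities describe the shape of $\cH$ for every coercive $G$. In particular, the hypothesis of \cite{DK} on the medium is necessary for their theorem, although their formula for weak potentials needs only valleys.

Theorem \ref{main4} lists the flat parts of $\cH$ in uniformly elliptic media with hills, valleys and finite range of dependence. In contrast with the inviscid case, their number and heights depend only on $G$ and $\beta$. This is false for general ergodic media. We do not classify the additional flat parts that can occur in degenerate media.

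As in \cite{Y2,DKY,KY2}, we work with the first order equation for derivatives of correctors, and the idea of bridging two stationary solutions is taken from \cite{KY2}. To allow $a$ to vanish and derivatives to be unbounded, we replace that equation by a non-crossing property. The curves that we draw across hills and valleys adapt the barriers of \cite[Section 4]{DK}. The proof of Theorem \ref{main4}(b) is inspired by the splitting condition of Dubins and Freedman \cite{DF}.

\subsection{Outline of the paper}
Section \ref{s:main} states the results and Section \ref{s:prelim} introduces the non-crossing property. Correctors are constructed in Section \ref{s:corr} and the function $\cH$ in Section \ref{s:bounds}. Sections \ref{s:12}--\ref{s:4} prove the theorems. Appendix \ref{a:pde} collects comparison principles, and Appendix \ref{a:ex} contains two counterexamples.

\section{Main results}\label{s:main}

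For $\kappa>0$, let $\Omega$ be the set of pairs $\omega=(a,V)$ of functions from $\R$ to $[0,1]$ such that $\sqrt a$ and $V$ are $\kappa$-Lipschitz. Under locally uniform convergence, $\Omega$ is a compact metric space on which the translations $\tau_x$ act continuously. A \emph{medium} is an invariant ergodic Borel probability measure $\PP$ on $\Omega$, for some $\kappa$. The law of any pair of processes allowed in \cite{DK} is a medium. We identify a Borel function $f$ on $\Omega$ with the stationary process $f(x,\omega)=f(\tau_x\omega)$, and we usually omit $\omega$.

We shall sometimes impose the following conditions, in which $1/0=\infty$.
\begin{itemize}
\item[(H)] For all $h\in(0,1)$ and $y>0$ there is almost surely a compact interval $I$ with $\int_I dx/a>y$ on which $V\ge h$.
\item[(V)] The same holds with $V\le h$ in place of $V\ge h$.
\end{itemize}
By monotone convergence, these are equivalent to the scaled hill condition and the scaled valley condition of \cite{DK}.

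Write $\osc G=\sup G-\inf G\in[0,\infty]$. We call $G$ \emph{coercive} if $G(p)\to+\infty$ as $|p|\to\infty$.

\begin{theorem}\label{main1}
Let $G$ be continuous and $\beta>0$.
\begin{enumerate}[(a)]
\item If $\osc G\ge\beta$, then \eqref{hj} homogenizes in every medium, and $G\le\cH\le G+\beta$.
\item If $\osc G<\beta$, then for every constant diffusion coefficient $a\in[0,1]$ there is a medium satisfying {\rm(H)} and {\rm(V)} in which \eqref{hj} does not homogenize.
\end{enumerate}
\end{theorem}

The formula for $\cH$ requires some notation. An \emph{arc} is a $C^1$ function $g$ on a compact interval of positive length. We put
\[
\cN[g]=ag'+G(g)+\beta V .
\]
Let $f:\R\to(-\infty,\infty]$. A \emph{$\lambda$-chain from $f$ to $x$} consists of points $x_0<\dots<x_n=x$ and arcs $g_i$ defined between $x_{i-1}$ and $x_i$, such that
\[
\cN[g_i]<\lambda,\qquad g_1(x_0)<f(x_0),\qquad g_{i+1}(x_i)<g_i(x_i).
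\]
We set
\begin{equation}\label{R}
\cR_\lambda f(x)=f(x)\vee\sup g_n(x),
\end{equation}
where the supremum is over all such chains. We define $\cL_\lambda f$ in the same way, but with $x_0>\dots>x_n=x$ and $\cN[g_i]>\lambda$. Informally, $\cR_\lambda f$ solves $\cN=\lambda$ rightwards from $-\infty$, starting on the graph of $f$, and $\cL_\lambda f$ solves it leftwards from $+\infty$.

\begin{theorem}\label{main2}
Let $\osc G\ge\beta$ and let $\PP$ be any medium.
\begin{enumerate}[(a)]
\item Let $c\in\R$, $\lambda_0=G(c)$, $\lambda_1\notin[G(c),G(c)+\beta]$, and $\lambda_i\ne\lambda_{i-1}$ for $i\ge2$. Define
\[
f_0\equiv c,\qquad f_i=\begin{cases}\cR_{\lambda_i}f_{i-1}&\text{if }\lambda_i>\lambda_{i-1},\\ \cL_{\lambda_i}f_{i-1}&\text{if }\lambda_i<\lambda_{i-1}.\end{cases}
\]
Then, with $\inf\emptyset=\infty$,
\begin{equation}\label{passage}
\inf\{\theta\ge\E f_{i-1}:\ \cH(\theta)=\lambda_i\}=\E f_i\qquad\text{for all }i\ge1.
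\end{equation}
\item Let $G$ be coercive. Let $\PP'$ be a medium whose support is contained in that of $\PP$, with effective Hamiltonian $\cH'$. For all $\theta_1\le\dots\le\theta_n$ there are $\theta_1'\le\dots\le\theta_n'$ such that $\cH'(\theta_i')=\cH(\theta_i)$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{remark}
For coercive $G$, formula \eqref{passage} determines $\cH$. Take $c$ far to the left and $\lambda_1=G(c)-1$. At each later step choose, among the two levels $\lambda_{i-1}\pm\eta$, the one that gives the smaller mean. Then $\E f_i\to\infty$, and $|\cH-\lambda_i|\le\eta$ on $[\E f_i,\E f_{i+1}]$ for $i\ge1$. Moreover, $\E f_1\to-\infty$ as $c\to-\infty$.
\end{remark}

Hills and valleys make the description explicit. Consider the following identities, required for all $p<q$:
\begin{align}
\min_{[p,q]}\cH&=\min\Big\{\cH(p),\ \cH(q),\ \beta+\min_{[p,q]}G\Big\},\label{min}\\
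\max_{[p,q]}\cH&=\max\Big\{\cH(p),\ \cH(q),\ \max_{[p,q]}G\Big\}.\label{max}
\end{align}

\begin{theorem}\label{main3}
Let $G$ be continuous and coercive, and let $\beta>0$.
\begin{enumerate}[(a)]
\item Condition {\rm(H)} implies \eqref{min}, and condition {\rm(V)} implies \eqref{max}.
\item Suppose that $G$ is locally Lipschitz. Then \eqref{min} implies {\rm(H)}. If $G(r)\ge\beta+\max\{G(p),G(q)\}$ for some $p<r<q$, then \eqref{max} implies {\rm(V)}.
\end{enumerate}
\end{theorem}

Adapting the terminology of \cite{NP}, we call $c$ a \emph{$\beta$-minimum} of $G$ if there are $p<c<q$ with $G(c)=\min_{[p,q]}G$ and $G(p),G(q)>G(c)+\beta$. A \emph{$\beta$-maximum} of $G$ is a $\beta$-minimum of $-G$.

\begin{cor}\label{shape}
Let $G$ be continuous and coercive, and assume {\rm(H)} and {\rm(V)}.
\begin{enumerate}[(i)]
\item We have $\cH=G+\beta$ at every $\beta$-minimum of $G$ and $\cH=G$ at every $\beta$-maximum. The function $\cH$ is monotone on each interval whose interior contains no such point.
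\item The function $\cH$ is quasiconvex if and only if $G$ has no $\beta$-maximum.
\item The set $\{\cH<\lambda\}$ consists of exactly one open interval in each component of $\{G<\lambda\}$ that contains a point $c$ with $G(c)<\lambda-\beta$. Its right endpoint is $\E\cR_\lambda c$. Its left endpoint is obtained in the same way after the reflection $x\mapsto-x$.
\end{enumerate}
\end{cor}

In the next statement the two wells may have different depths, and (H) is not assumed.

\begin{cor}\label{wells}
Let $G^\pm$ be convex and coercive, with minimum points $c_-<c_+$. Suppose that $G=G^-\wedge G^+$ equals $G^-$ to the left and $G^+$ to the right of a point $\widehat p\in(c_-,c_+)$, and that $\beta+G(c_\pm)\le G(\widehat p)$. Then \eqref{DKformula} holds with $\widehat\lambda=G(\widehat p)$ if and only if the medium satisfies {\rm(V)}.
\end{cor}

We turn to flat parts. By Theorem \ref{main1}, the set $\{\cH=\lambda\}$ is contained in $\{\lambda-\beta\le G\le\lambda\}$. For a component $J$ of the latter set, let $P_J=J\cap\{\cH=\lambda\}$. A \emph{traverse} of $J$ is an interval $[p,q]\subset J$ such that
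\[
\{G(p),G(q)\}=\{\lambda-\beta,\lambda\},\qquad \lambda-\beta<G<\lambda\ \text{ on }(p,q).
\]
Let $n(J)$ be the number of traverses. We say that the medium has \emph{finite range} if, for some $\ell>0$, the restrictions of $(a,V)$ to $(-\infty,0]$ and $[\ell,\infty)$ are independent.

\begin{theorem}\label{main4}
Let $G$ be continuous and coercive, and let $\lambda$ and $J$ be as above.
\begin{enumerate}[(a)]
\item Assume {\rm(H)} and {\rm(V)}. If $n(J)=0$, then $P_J$ is empty. Otherwise $P_J$ is a nonempty interval, which has positive length if $n(J)\ge2$.
\item Assume in addition that $G$ is locally Lipschitz, that $a\ge a_0>0$, and that the medium has finite range. If $n(J)=1$, then $P_J$ is a point. Hence the flat parts of $\cH$ are exactly the intervals $P_J$ with $n(J)\ge2$.
\item If $G$ is $C^1$ and is not monotone on some traverse of $J$, then there is a medium with $a\equiv1$, satisfying {\rm(H)} and {\rm(V)}, for which $P_J$ has positive length.
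\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{s:prelim}

Fix $\omega$. A continuous function $F$ on $\R$ is a \emph{$\lambda$-supersolution} if $\cN[\varphi'](x)\le\lambda$ whenever $\varphi\in C^2$ and $F-\varphi$ has a local minimum at $x$. It is a \emph{$\lambda$-subsolution} if $\cN[\varphi'](x)\ge\lambda$ at local maxima of $F-\varphi$. In these cases $F(x)+\lambda t$ is, respectively, a supersolution or a subsolution of \eqref{hj} with $\eps=1$. A function with both properties is a \emph{corrector at level $\lambda$}. We do not subtract its linear part.

\begin{definition}
A function $f:\R\to[-\infty,\infty]$ \emph{crosses upwards} an arc $g$ on $[x_1,x_2]$ if $f(x_1)<g(x_1)$ and $f(x_2)>g(x_2)$. It \emph{crosses $g$ downwards} if both inequalities are reversed. We write $f\in\Sle_\lambda$ if $f$ crosses upwards no arc with $\cN[g]>\lambda$. We write $f\in\Sge_\lambda$ if $f$ crosses downwards no arc with $\cN[g]<\lambda$.
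\end{definition}

We shall use two symmetries. Both reflect $a$ and $V$ in the origin.
\begin{itemize}
\item[(R)] The substitution $u(t,x)\mapsto u(t,-x)$ replaces $f(x)$ by $-f(-x)$ and $G(p)$ by $G(-p)$. It preserves the classes $\Sle_\lambda$ and $\Sge_\lambda$.
\item[(D)] The substitution $u(t,x)\mapsto\beta t-u(t,-x)$ replaces $f(x)$ by $f(-x)$, $G$ by $-G$, $V(x)$ by $1-V(-x)$ and $\lambda$ by $\beta-\lambda$. It exchanges the two classes, the operators $\cR$ and $\cL$, and conditions (H) and (V).
\end{itemize}
The image of a statement under (D) will be called its \emph{dual}.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item The class $\Sle_\lambda$ increases with $\lambda$ and is closed under pointwise limits.
\item If $f$ is locally Lipschitz and $\cN[f]\le\lambda$ a.e., then $f\in\Sle_\lambda$.
\item Let $f,\tilde f\in\Sle_\lambda$ and $f(z)>\tilde f(z)$. The function equal to $f$ on $(-\infty,z]$ and to $\tilde f$ on $(z,\infty)$ belongs to $\Sle_\lambda$.
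\item If $f\in\Sle_\lambda$ is locally integrable, then its primitives are $\lambda$-supersolutions.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate, since a crossing is defined by strict inequalities.

(ii) Suppose that $f$ crosses upwards an arc $g$ with $\cN[g]>\lambda$, and let $z$ be the first zero of $f-g$. Each left neighborhood of $z$ contains a set of positive measure on which $f'>g'$. On that set $\cN[f]\ge\cN[g]-|G(f)-G(g)|$, which exceeds $\lambda$ if the neighborhood is small.

(iii) An upward crossing of an arc $g$ with $\cN[g]>\lambda$ would have $x_1\le z<x_2$. Since $f\in\Sle_\lambda$, we would get $g(z)\ge f(z)>\tilde f(z)$. Then $\tilde f$ would cross $g$ upwards on $[z,x_2]$.

(iv) Let $F$ be a primitive of $f$, and let $F-\varphi$ have a local minimum at $x$, which we may assume to be strict. There are $x_1<x<x_2$, arbitrarily close to $x$, with $f(x_1)<\varphi'(x_1)$ and $f(x_2)>\varphi'(x_2)$. Hence $\cN[\varphi'](x)>\lambda$ is impossible.
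\end{proof}

In particular, a constant $c$ belongs to $\Sle_{G(c)+\beta}\cap\Sge_{G(c)}$.

\begin{lemma}\label{twolevels}
Let $f\in\Sle_\lambda$ and $\tilde f\in\Sge_\mu$ be locally integrable and equal a.e. Then $\mu\le\lambda$.
\end{lemma}

\begin{proof}
If $a\equiv0$, the common primitive $F$ is a $\lambda$-supersolution and a $\mu$-subsolution of a first order equation. At a point of differentiability we get $\mu\le G(F')+\beta V\le\lambda$.

Otherwise choose $z$ with $a(z)>0$ and $f(z)=\tilde f(z)=p\in\R$. If $\lambda<\mu$, there are $s_1<s_2$ with $\lambda<a(z)s_i+G(p)+\beta V(z)<\mu$. Use the arcs $p+\eta+s_1(\cdot-z)$ and $p-\eta+s_2(\cdot-z)$, and let $\eta\to0^+$. For all $x>z$ close to $z$ we obtain
\[
f(x)\le p+s_1(x-z)<p+s_2(x-z)\le\tilde f(x),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{range}
Let $f$ be a stationary process that belongs to $\Sle_\lambda$ almost surely. Let $m$ and $M$ be the essential infimum and supremum of $f(0,\cdot)$. Then $G\le\lambda$ on $(m,M)$.
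\end{lemma}

\begin{proof}
Let $m<r<M$. By the ergodic theorem, $f$ almost surely crosses upwards a constant arc of height $r$. Since $\cN[r]\ge G(r)$, we must have $G(r)\le\lambda$.
\end{proof}

\section{Existence of correctors}\label{s:corr}

A \emph{field} is a lower semicontinuous function $f:\Omega\to(-\infty,\infty]$. It is bounded below, so $\E f$ is defined. For a field, $f\in\Sle_\lambda$ means that $f(\cdot,\omega)\in\Sle_\lambda$ for \emph{every} $\omega\in\Omega$.

\begin{lemma}\label{envelope}
If $f\in\Sle_\lambda$ is a field, then $\cR_\lambda f$ is a field and belongs to $\Sle_\lambda\cap\Sge_\lambda$. Membership in $\Sle_\lambda$ persists if the supremum in \eqref{R} is restricted to a family of chains that is closed under taking initial parts.
\end{lemma}

\begin{proof}
Definition \eqref{R} commutes with translations. A chain for $\omega$ is also a chain for all nearby $\omega'$, because the defining inequalities are strict and $f$ is lower semicontinuous. Hence $\cR_\lambda f$ is a field.

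Let $g$ be an arc on $[z_1,z_2]$ with $\cN[g]<\lambda$ and $g(z_1)<\cR_\lambda f(z_1)$. Then $g$ either is a chain or prolongs one. So $\cR_\lambda f(z_2)\ge g(z_2)$, and $\cR_\lambda f\in\Sge_\lambda$.

Now let $\tilde f$ be defined by \eqref{R} using a family as in the statement. Let $k$ be an arc on $[z_1,z_2]$ with $\cN[k]>\lambda$ and $\tilde f(z_1)<k(z_1)$. Since $f\in\Sle_\lambda$, we have $f\le k$ on $[z_1,z_2]$. Consider a chain of the family that ends at $z_2$. If it starts at $x_0\ge z_1$, it starts strictly below $k$. If $x_0<z_1$, its value at $z_1$ is at most $\tilde f(z_1)<k(z_1)$. It cannot meet $k$ afterwards: its jumps are downward, and at a first meeting point we would have $g_i'\ge k'$, hence $\cN[g_i]\ge\cN[k]$. Therefore $\tilde f(z_2)\le k(z_2)$.
\end{proof}

If $\E\cR_\lambda f<\infty$, the primitives of $\cR_\lambda f$ are thus almost surely correctors at level $\lambda$. We next connect $f$ to processes with larger mean.

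\begin{definition}
An \emph{upper bridge over $\theta$ at level $\lambda$} consists of integrable stationary processes $f_-\le f_+$ with $\E f_-<\theta<\E f_+$, and a number $L$, with the following property. For all $\omega\in\Omega$ and $z\in\R$ there is a measurable function $b_z\in\Sle_\lambda$ such that
\[
f_-\le b_z\le f_+,\qquad b_z=f_-\ \text{ on }(-\infty,z-L],\qquad b_z=f_+\ \text{ on }[z+L,\infty).
\]
A \emph{lower bridge} is the dual notion: $b_z\in\Sge_\lambda$, with $b_z=f_+$ on the left and $b_z=f_-$ on the right.
\end{definition}

Both notions are preserved by (R). Letting $z\to\pm\infty$ shows that the processes $f_\pm$ of an upper bridge belong to $\Sle_\lambda$.

\begin{lemma}\label{bridge}
Let $f\in\Sle_\lambda$ be a field with $\E f<\theta<\E\cR_\lambda f$. Then there is an upper bridge over $\theta$ at level $\lambda$.
\end{lemma}

\begin{proof}
Define $f^L$ by \eqref{R}, using only chains that satisfy $x_n-x_0<L$ and take values less than $L$. It is a field, $f\le f^L\le f\vee L$, and $f^L\uparrow\cR_\lambda f$ as $L\to\infty$. Fix $L$ with $\E f^L>\theta$, and put $f_-=f$ and $f_+=f^L$.

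Define $b_z$ by requiring in addition that $x_0\ge z$. It is lower semicontinuous in $x$, since the last arc of a chain can be slightly shortened or prolonged. It equals $f$ on $(-\infty,z]$ and $f^L$ on $[z+L,\infty)$, and it belongs to $\Sle_\lambda$ by Lemma \ref{envelope}.
\end{proof}

\section{Upper and lower bounds}\label{s:bounds}

Let $\cH^U(\theta)$ be the infimum of the levels of upper bridges over $\theta$. Let $\cH^L(\theta)$ be the supremum of the levels of lower bridges over $\theta$. These values could a priori be infinite. A bridge over $\theta$ is also a bridge over nearby points, so $\cH^U$ is upper semicontinuous and $\cH^L$ is lower semicontinuous.

We say that $F$ \emph{has slopes} $(\theta_1,\theta_2)$ if $F(x)/x$ tends to $\theta_1$ at $-\infty$ and to $\theta_2$ at $+\infty$.

\begin{lemma}\label{slopes}
Suppose that almost surely there is a $\lambda$-supersolution $F$ with slopes $(\theta_1,\theta_2)$, where $\theta_1\le\theta_2$. Then $\cH^L\le\lambda$ on $[\theta_1,\theta_2]$.
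\end{lemma}

\begin{proof}
Consider a lower bridge at level $\mu$ over $\theta\in[\theta_1,\theta_2]$. By the ergodic theorem and the dual of Lemma \ref{basic}(iv), a primitive $\tilde F$ of $b_0$ is almost surely a $\mu$-subsolution with slopes $(\E f_+,\E f_-)$. Thus $\tilde F-F\to-\infty$ as $|x|\to\infty$. Proposition \ref{pde}(iii) gives $\mu\le\lambda$.
\end{proof}

Applying this lemma and its dual to bridges and to linear functions, we get
\begin{equation}\label{easy}
\cH^L\le\cH^U,\qquad\cH^L\le G+\beta,\qquad\cH^U\ge G.
\end{equation}

\begin{prop}\label{equal}
If $\osc G\ge\beta$, then $\cH^L=\cH^U$.
\end{prop}

\begin{proof}
Suppose that $\cH^L(\theta)<\mu<\lambda<\cH^U(\theta)$. Since $\inf G+\beta\le\sup G$, we have $\inf G+\beta<\lambda$ or $\sup G>\mu$. By (D) we may assume the former. Choose $c\ne\theta$ with $G(c)+\beta<\lambda$. By (R) we may assume that $c<\theta$. Define
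\[
f_0\equiv c,\qquad f_{2k+1}=\cR_\lambda f_{2k},\qquad f_{2k+2}=\cL_\mu f_{2k+1}.
\]
By Lemma \ref{envelope}, its dual and induction, this is a nondecreasing sequence of fields with
\[
f_{2k+1}\in\Sle_\lambda\cap\Sge_\lambda\subset\Sge_\mu,\qquad f_{2k+2}\in\Sle_\mu\cap\Sge_\mu\subset\Sle_\lambda .
\]

We claim that $\E f_n<\theta$ for all $n$. Assume that $\E f_{2k}<\theta$. Take $\lambda'\in(\lambda,\cH^U(\theta))$ and let $\tilde f=\cR_{\lambda'}f_{2k}\ge f_{2k+1}$. There is no upper bridge over $\theta$ at level $\lambda'$, so $\E\tilde f\le\theta$ by Lemma \ref{bridge}. If $\E f_{2k+1}=\theta$, then almost surely $f_{2k+1}\in\Sle_\lambda$ and $\tilde f\in\Sge_{\lambda'}$ are locally integrable and agree a.e. This contradicts Lemma \ref{twolevels}, so $\E f_{2k+1}<\theta$. The step from $2k+1$ to $2k+2$ is dual, and the claim follows.

The limit of the sequence $f_n$ is therefore integrable. By Lemma \ref{basic}(i) and its dual, it belongs to $\Sle_\mu\cap\Sge_\lambda$. This again contradicts Lemma \ref{twolevels}.
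\end{proof}

From now until the appendices we assume that $\osc G\ge\beta$ and write $\cH=\cH^L=\cH^U$. By \eqref{easy} we have $G\le\cH\le G+\beta$, and $\cH$ is continuous. Lemma \ref{slopes} and its dual show that, for an integrable stationary process $f$,
\begin{equation}\label{mean}
f\in\Sle_\lambda\text{ a.s.}\ \Longrightarrow\ \cH(\E f)\le\lambda,\qquad
f\in\Sge_\lambda\text{ a.s.}\ \Longrightarrow\ \cH(\E f)\ge\lambda.
\end{equation}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{s:12}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (b) is proved in Appendix \ref{a:ex}. For (a), it remains to prove convergence of solutions.

By the Lindel\"of property, there is a countable family of upper bridges that contains, whenever $\mu>\cH(\theta)$, a bridge over $\theta$ at a level below $\mu$. Choose such a family, and a dual family of lower bridges. Fix $\omega$ in the set of full probability on which
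\begin{equation}\label{birk}
\eps\int_0^{x/\eps}f_\pm\,dy\longrightarrow x\,\E f_\pm\quad\text{locally uniformly in }x
\end{equation}
for all these bridges.

Let $u^\eps$ be solutions with datum $u_0$. Given $\eta>0$, choose a smooth $u_\eta$ with bounded first and second derivatives such that $|u_\eta-u_0|\le\eta$. For large $C_\eta$, the functions $u_\eta\pm(\eta+C_\eta t)$ are a supersolution and a subsolution of \eqref{hj} for all $\eps\le1$. Proposition \ref{pde}(ii) gives $|u^\eps-u_0|\le2\eta+C_\eta t$. Hence the upper and lower relaxed limits $u^*$ and $u_*$ of $u^\eps$ (see \cite[Section 6]{CIL}) equal $u_0$ at $t=0$ and differ from $u_0$ by a bounded amount on each strip.

We show that $u^*$ is a subsolution of the effective equation. Let $\varphi$ be a smooth function that touches $u^*$ from above at $(t_0,x_0)$, where $t_0>0$. Put $\theta=\partial_x\varphi(t_0,x_0)$ and $\mu=\partial_t\varphi(t_0,x_0)$, and suppose that $\mu>\cH(\theta)$. Take an upper bridge of our family over $\theta$ at a level $\lambda<\mu$. By Lemma \ref{basic}(iv),
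\[
\psi^\eps(t,x)=u^*(t_0,x_0)+\lambda(t-t_0)+\eps\int_{x_0/\eps}^{x/\eps}b_{x_0/\eps}\,dy
\]
is a supersolution of \eqref{hj}. By \eqref{birk} and the bounds $f_-\le b_z\le f_+$, it converges locally uniformly to
\[
\psi(t,x)=u^*(t_0,x_0)+\lambda(t-t_0)+\max\{(x-x_0)\E f_-,\,(x-x_0)\E f_+\}.
\]

Since $\lambda<\mu$ and $\E f_-<\theta<\E f_+$, there is $\gamma>0$ such that $\psi-\varphi\ge\gamma(|t-t_0|+|x-x_0|)$ near $(t_0,x_0)$ for $t\le t_0$. Choose $r>0$ small, and then $r',\delta>0$ much smaller. Then $u^*<\psi-\delta$ on the parabolic boundary of
\[
Q=(t_0-r,t_0+r')\times(x_0-r,x_0+r).
\]
For small $\eps$, the upper envelope of $u^\eps$ is at most $\psi^\eps-\delta$ on this compact boundary. By Proposition \ref{pde}(i), the same holds in $Q$. Letting $\eps\to0$ gives $u^*(t_0,x_0)\le u^*(t_0,x_0)-\delta$, which is absurd.

Dually, $u_*$ is a supersolution. The effective equation has a Lipschitz solution $\bar u_\eta$ with datum $u_\eta$. Proposition \ref{pde}(ii) gives $\bar u_\eta-\eta\le u_*\le u^*\le\bar u_\eta+\eta$, and the same bounds for every solution of the effective equation with datum $u_0$. Hence $u_*=u^*$ is the unique such solution, and the convergence is locally uniform.
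\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) By Lemma \ref{envelope} and its dual, each $f_i$ with $i\ge1$ is a field in $\Sle_{\lambda_i}\cap\Sge_{\lambda_i}$. We may assume that $\E f_{i-1}<\infty$ and, by duality, that $f_i=\cR_{\lambda_i}f_{i-1}$. Then $f_{i-1}\in\Sle_\mu$ for some $\mu<\lambda_i$, so $\cH(\E f_{i-1})<\lambda_i$ by \eqref{mean}.

Every $\lambda_i$-chain is a $\lambda$-chain for some $\lambda<\lambda_i$. Thus $\cR_\lambda f_{i-1}\uparrow f_i$ as $\lambda\uparrow\lambda_i$. If $\E f_{i-1}<\theta<\E f_i$, then $\theta<\E\cR_\lambda f_{i-1}$ for some $\lambda\in(\mu,\lambda_i)$, and Lemma \ref{bridge} gives $\cH(\theta)<\lambda_i$. Finally, if $\E f_i<\infty$, then $\cH(\E f_i)=\lambda_i$ by \eqref{mean}.

(b) Put $\lambda_i=\cH(\theta_i)$. We may assume that consecutive levels differ. Choose $c<\theta_1$ with $G(c)>\lambda_1$ and form the fields $f_i$ of part (a). They do not depend on the medium. By \eqref{passage} and induction, $\E f_i\le\theta_i$.

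By Lemma \ref{range} and coercivity, there is $M<\infty$ with $\PP(f_n>M)=0$. The set $\{f_n>M\}$ is open, so it misses the support of $\PP$ and is $\PP'$-null. Hence the means $\theta_i'$ of $f_i$ under $\PP'$ are finite. They are nondecreasing in $i$, and $\cH'(\theta_i')=\lambda_i$ by \eqref{mean}.
\end{proof}

\section{Proof of Theorem \ref{main3} and its corollaries}\label{s:3}

\subsection{Sufficiency}
We show that (H) implies \eqref{min}, using only that $|G(p)|\to\infty$ as $|p|\to\infty$. This assumption is preserved by (D), so it will also follow that (V) implies \eqref{max}.

The inequality $\le$ in \eqref{min} holds because $\cH\le G+\beta$. If it is strict, there are $\theta\in(p,q)$ and $\lambda$ such that
\begin{equation}\label{contra}
\cH(\theta)<\lambda<\min\Big\{\cH(p),\ \cH(q),\ \beta+\min_{[p,q]}G\Big\}.
\end{equation}
Take an upper bridge over $\theta$ at a level $\mu<\lambda$, and let $f=f_-\in\Sle_\mu$. Since $\cH\le\mu$ on $[\E f,\theta]$, we have $\E f\in(p,q)$. Let $m$ and $M$ be as in Lemma \ref{range}.

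\smallskip
\emph{Step 1: there is a real number $c\in[m,M]$ with $G(c)+\beta\le\mu$.} If $(m,M)$ is unbounded, this follows from Lemma \ref{range} and $|G|\to\infty$. Suppose that it is bounded and that no such $c$ exists. Then there are $\eta>0$ and $h\in(0,1)$ with $G+\beta h>\mu+\eta$ on $[m-\eta,M+\eta]$.

By (H), almost surely there are $\delta>0$ and an interval on which $V\ge h$ and over which the integral of $1/(a\vee\delta)$ equals $(M-m+2\eta)/\eta$. On this interval, let $g$ decrease from $M+\eta$ to $m-\eta$ with $g'=-\eta/(a\vee\delta)$. Then $\cN[g]>\mu$. Since $m\le f\le M$ a.e., the function $f$ crosses upwards a restriction of $g$. This contradicts $f\in\Sle_\mu$.

\smallskip
\emph{Step 2: conclusion.} If $m=M$, then $c=\E f\in(p,q)$, contrary to \eqref{contra}. Otherwise move $c$ into $(m,M)$, keeping $G(c)+\beta<\lambda$. Both $f$ and the constant $c$ belong to $\Sle_\lambda$, and almost surely $f$ takes values on both sides of $c$. By Lemma \ref{basic}(iii)--(iv), there are $\lambda$-supersolutions with slopes $(\E f,c)$ and with slopes $(c,\E f)$. Lemma \ref{slopes} gives $\cH\le\lambda$ between $c$ and $\E f$. As $\cH(p),\cH(q)>\lambda$, it follows that $c\in(p,q)$, again contrary to \eqref{contra}. This proves Theorem \ref{main3}(a).\qed

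\subsection{Necessity}

\begin{lemma}\label{nohill}
Let $G$ be locally Lipschitz and suppose that {\rm(H)} fails. For every $c\in\R$ there are points $\theta\le c$, arbitrarily close to $c$, with $\cH(\theta)<G(c)+\beta$.
\end{lemma}

\begin{proof}
By ergodicity there are $h\in(0,1)$ and $y>0$ such that, almost surely, $\int_Idx/a\le y$ for every interval $I$ on which $V\ge h$. The components of $\{V>h\}$ are then bounded. Moreover $a>0$ on them, because $1/a$ is not integrable near a zero of the Lipschitz function $\sqrt a$. For $x$ in such a component, let $s(x)\in[0,y]$ be the integral of $1/a$ from the left endpoint of the component to $x$.

Fix $h<h_1<h_2<1$ and a smooth $\chi:[0,1]\to[0,1]$ with $\chi=0$ on $[0,h_1]$ and $\chi=1$ on $[h_2,1]$. Let $K>0$ be a Lipschitz constant of $G$ on $[c-1,c]$. For small $\eta>0$ put
\[
f=c-\eta\,\chi(V)\big(e^{Ks}-1\big),
\]
with $f=c$ where $V\le h$. This process is stationary and locally Lipschitz, and $c-C\eta\le f\le c$. Here and below $C$ is independent of $\eta$ and $\omega$. On $\{V>h_2\}$ we have
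\[
\cN[f]\le-\eta Ke^{Ks}+G(c)+\eta K\big(e^{Ks}-1\big)+\beta=G(c)+\beta-\eta K .
\]
Almost everywhere on $\{V\le h_2\}$ we have $\cN[f]\le G(c)+\beta h_2+C\eta$, since $as'=1$ where $s$ is defined and $|V'|\le\kappa$. For small $\eta$, Lemma \ref{basic}(ii) and \eqref{mean} give $\cH(\E f)\le G(c)+\beta-\eta K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(b)]
If (H) fails, apply Lemma \ref{nohill} at a global minimum point of $G$. We get $\min\cH<\beta+\min G$, so \eqref{min} fails on large intervals.

If (V) fails, let $c$ be a maximum point of $G$ on the interval $[p,q]$ in the statement. Then $c\in(p,q)$, and the right side of \eqref{max} equals $G(c)$ because $\cH\le G+\beta$. The dual of Lemma \ref{nohill} gives $\theta\in(p,q)$ with $\cH(\theta)>G(c)$.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{shape}]
We use $G\le\cH\le G+\beta$ throughout. Let $c$ be a $\beta$-minimum, with $p$ and $q$ as in the definition. Then \eqref{min} gives $\min_{[p,q]}\cH=G(c)+\beta$, so $\cH(c)=G(c)+\beta$. In the same way, \eqref{max} gives $\cH(c)=G(c)$ at a $\beta$-maximum.

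Suppose that $p<r<q$ and $\cH(r)<\cH(p)\wedge\cH(q)$. Let $c$ minimize $G$ on $[p,q]$. By \eqref{min}, $G(c)+\beta<\cH(p)\wedge\cH(q)$, so $c\in(p,q)$. Let $I$ be the component of $\{G\ge G(c)\}$ that contains $[p,q]$. Assume that $G\le G(c)+\beta$ on $I\cap(-\infty,c]$. Then this set is a bounded interval $[p',c]$ with $G(p')=G(c)$, and \eqref{max} yields $\cH(p)\le G(c)+\beta$, a contradiction. The same argument applies to the right of $c$. Hence $c$ is a $\beta$-minimum.

If instead $\cH(r)>\cH(p)\vee\cH(q)$, let $c$ maximize $G$ on $[p,q]$. Use the component of $\{G\le G(c)\}$ and exchange the roles of \eqref{min} and \eqref{max}. This shows that $c\in(p,q)$ is a $\beta$-maximum. We have proved (i), and also that $\cH$ is quasiconvex when there is no $\beta$-maximum. Conversely, at a $\beta$-maximum $c$ we have $\cH(c)>\cH(p)\vee\cH(q)$ for the points $p,q$ of the definition. This proves (ii).

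For (iii), let $(p,q)$ be a component of $\{G<\lambda\}$. By \eqref{min}, it meets $\{\cH<\lambda\}$ exactly when $\min_{[p,q]}G<\lambda-\beta$. By \eqref{max}, the intersection is an interval. It contains $c$, so its right endpoint is given by \eqref{passage}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wells}]
We first work in an arbitrary medium, with $\widehat\lambda=G(\widehat p)$. Since $G\le G^\pm$, upper bridges for $G^\pm$ are upper bridges for $G$. Thus $\cH(G)\le\cH(G^\pm)$.

Let $\theta\le\widehat p$ and $\cH(G)(\theta)<\widehat\lambda$. Take an upper bridge for $G$ over $\theta$ at a level $\lambda<\widehat\lambda$. Since $\cH(G)(\widehat p)\ge\widehat\lambda$, we have $\E f_+<\widehat p$. Lemma \ref{range} then gives $f_+\le\widehat p$ a.e. So the primitives of $b_0$ are $\lambda$-supersolutions for $G^-$ too, and $\cH(G^-)(\theta)\le\lambda$ by Lemma \ref{slopes}. Hence $\cH(G^-)(\theta)=\cH(G)(\theta)$. Together with the symmetric statement, this proves that
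\begin{equation}\label{trunc}
\cH(G)\wedge\widehat\lambda=\cH(G^-)\wedge\cH(G^+)\wedge\widehat\lambda .
\end{equation}
It also proves the first line of \eqref{DKformula} wherever $\cH(G^-)\le\widehat\lambda$.

Now let $\theta<c_-$ and $\lambda=\cH(G^-)(\theta)>\widehat\lambda$. Let $\theta'$ be the largest point below $c_-$ at which $\cH(G^-)=\lambda$. Theorem \ref{main2}(a), Lemma \ref{envelope} and (R) give a corrector $F$ for $G^-$ at level $\lambda$, with slopes $(\theta',\theta')$ and $F'\le c_-$. For $s>1$, convexity shows that $c_-x+s(F-c_-x)$ is a subsolution for $G^-$ at level
\[
s\lambda-(s-1)\big(G(c_-)+\beta\big)>\lambda .
\]
By the dual of Lemma \ref{slopes}, $\cH(G^-)>\lambda$ to the left of $\theta'$, so $\theta=\theta'$. As $F$ is also a corrector for $G$, we get $\cH(G)(\theta)=\lambda$. Thus the first line of \eqref{DKformula}, and by symmetry the third, hold in every medium.

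By \eqref{trunc}, the middle line is equivalent to $\cH(G)\le\widehat\lambda$ on $[c_-,c_+]$. Under (V) this follows from \eqref{max}. If (V) fails, it is false by the dual of Lemma \ref{nohill} at $\widehat p$.
\end{proof}

\begin{remark}
In the setting of \cite[Theorem 2.1]{DK}, suppose that $G(\widehat p)>0$. By Corollary \ref{wells}, the formula stated there for weak potentials is equivalent to (V). By Lemma \ref{nohill} at $c_+$, the formula for strong potentials implies (H). So, for any one such pair $G^\pm$, the conclusion of that theorem holds for all $\beta>0$ if and only if the medium satisfies (H) and (V).
\end{remark}

\section{Proof of Theorem \ref{main4}}\label{s:4}

Part (c) is proved in Appendix \ref{a:ex}.

\subsection{Flat parts forced by $G$}
By \eqref{min} and \eqref{max}, $\cH=\lambda$ between any two points of $P_J$. So $P_J$ is an interval or is empty.

If $n(J)=0$, then $G$ omits one of the values $\lambda-\beta$ and $\lambda$ on $J$. Suppose that it omits $\lambda-\beta$. Then $J$ lies in an interval $[p,q]$ on which $G>\lambda-\beta$ and such that $G(p),G(q)>\lambda$. By \eqref{min}, $\cH>\lambda$ on $J$. In the other case \eqref{max} gives $\cH<\lambda$ on $J$ in the same way.

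Next let $[p,q]$ be a traverse. By (R) we may assume that $G(p)=\lambda-\beta$, so the constant $p$ belongs to $\Sle_\lambda$. Wherever $V<1$, a short affine arc of small positive slope shows that $\cR_\lambda p>p$. By (V) it follows that $\E\cR_\lambda p>p$. Lemma \ref{bridge} gives $\cH\le\lambda$ in a right neighborhood of $p$. By (R) and (D), $\cH\ge\lambda$ in a left neighborhood of $q$. Hence $P_J$ meets $(p,q)$. Distinct traverses have disjoint interiors, and (a) follows.\qed

\subsection{Absence of other flat parts}
Assume the hypotheses of (b), and let $[p,q]$ be the only traverse of $J$. By (R) we may assume that $G(p)=\lambda-\beta$ and $G(q)=\lambda$. Since there is no other traverse, a suitable small enlargement $I=[c,d]$ of $J$ satisfies
\[
G(c)<\lambda-\beta,\quad G(d)>\lambda,\quad G<\lambda\text{ on }[c,q),\quad G>\lambda-\beta\text{ on }(p,d].
\]

By \eqref{passage}, the first point of $I$ at which $\cH=\lambda$ is the mean of $\cR_\lambda c$. This process takes values in $I$, because a $\lambda$-chain cannot reach $d$ from below. By (R) and (D), the last such point is also the mean of a stationary process in $\Sle_\lambda\cap\Sge_\lambda$ with values in $I$. The primitives of these two processes are Lipschitz correctors. As $a\ge a_0$, their second derivatives are bounded in the viscosity sense. They are therefore $C^{1,1}$, and then $C^2$ by the equation. So it suffices to show that, almost surely, the equation
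\begin{equation}\label{ode}
af'=\lambda-G(f)-\beta V
\end{equation}
has at most one solution $f:\R\to I$.

Let $K$ be a Lipschitz constant of $G$ on $I$, and let $\ell$ be the range of dependence. Fix $r\in(p,q)$ and put $r'=p+(r-p)e^{-K\ell/a_0}$. For $h\in(0,1)$ and $L>0$, define the events
\[
A_x=\{V\ge h\text{ on }[x-L,x]\},\qquad B_x=\{V\le1-h\text{ on }[x-L,x]\}.
\]
They have positive probability by (H), (V), stationarity and the bound $a\ge a_0$. For $h$ close to $1$ and $L$ large, every solution $f:(-\infty,x]\to I$ of \eqref{ode} has the following properties:
\begin{enumerate}[(1)]
\item on $A_x$ we have $f(x)<r'$;
\item on $B_x$ we have $f(x)>r$;
\item if $f(x-\ell)>r$, then $f(x)>r'$.
\end{enumerate}
Indeed, when $V\ge h$ and $f\in[r',d]$, the derivative $f'$ is at most a negative constant. This gives (1), and (2) is analogous. For (3), note that $af'\ge G(p)-G(f)\ge-K(f-p)$ while $f>p$, and apply Gronwall's inequality.

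Fix $z\in I$ and let $\rho$ solve \eqref{ode} with $\rho(0)=z$. Let $S_t$ be the event that $\rho$ exists and stays in $I$ on $[-t,0]$. Put
\[
S=\bigcap_{t>0}S_t,\qquad D_t=S_t\cap\{\rho(-t)<r'\}.
\]
The event $D_t$ depends only on the medium in $[-t,0]$, so it is independent of $B_{-t-\ell}$. By (2) and (3), $D_t\cap B_{-t-\ell}\subset S_t\setminus S$. Therefore
\[
\PP(D_t)\,\PP(B_0)\le\PP(S_t)-\PP(S)\longrightarrow0\qquad\text{as }t\to\infty.
\]
On the other hand, $S\cap A_{-t}\subset D_t$ by (1). By ergodicity,
\[
\PP(S)\,\PP(A_0)=\lim_{T\to\infty}\frac1T\int_0^T\PP(S\cap A_{-t})\,dt=0 .
\]

Thus, almost surely, no solution $\rho$ with rational $\rho(0)$ stays in $I$ on $(-\infty,0]$. Two distinct solutions $\R\to I$ would enclose such a $\rho$, because solutions of \eqref{ode} do not cross. This proves (b).\qed

\appendix

\section{PDE results}\label{a:pde}

\begin{prop}\label{pde}
Let $G$ be continuous and $(a,V)\in\Omega$. In {\rm(i)} and {\rm(ii)}, let $v$ be an upper semicontinuous subsolution and $w$ a lower semicontinuous supersolution of \eqref{hj}.
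\begin{enumerate}[(i)]
\item If $v$ and $w$ are given on a bounded rectangle and $v\le w$ on its parabolic boundary, then $v\le w$ in its interior.
\item Suppose that $v$ and $w$ are given on $[0,\infty)\times\R$, that each differs from a uniformly continuous function of $x$ by a bounded amount on every strip, and that one of them is Lipschitz in $x$, uniformly in $t$. Then $v-w\le\sup(v(0,\cdot)-w(0,\cdot))$.
\item Let $F$ be a $\lambda$-supersolution and $\tilde F$ a $\mu$-subsolution. If $\tilde F-F\to-\infty$ as $|x|\to\infty$, then $\mu\le\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), see \cite[Theorem 8.2 and Example 3.6]{CIL}. The structure condition (3.14) there holds for every continuous $G$, since it involves the same gradient at both points. Part (ii) is \cite[Proposition 2.3]{DK17}. With $a=V=0$ it also applies to the effective equation.

For (iii), choose a compact interval $I$ such that the maximum of $\tilde F-F$ over $I$ exceeds its values at the endpoints. Maximize $\tilde F(x)-F(y)-|x-y|^2/(2\eta)$ over $I\times I$. For small $\eta$ the maximum point $(x,y)$ is interior, and $|x-y|^2/\eta\to0$ as $\eta\to0$. Apply \cite[Theorem 3.2]{CIL} and subtract the two viscosity inequalities. The terms containing $G$ cancel, leaving
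\[
\mu-\lambda\le\frac3\eta\big(\sqrt{a(x)}-\sqrt{a(y)}\big)^2+\beta\big(V(x)-V(y)\big).
\]
The right side tends to $0$.
\end{proof}

\section{Two examples}\label{a:ex}

In both examples $a$ is constant, and $V$ is obtained by concatenating i.i.d.\ blocks of finite mean length. We use the stationary version of this process, namely the suspension flow over the sequence of blocks. It is ergodic.

\subsection{Proof of Theorem \ref{main1}(b)}
Each block consists of an interval of length $\xi$ on which $V=1$ and an interval of length $\xi$ on which $V=0$, each followed by a linear ramp of length $1$. Let $\PP(\xi>s)=s^{-5/4}$ for $s\ge1$. Conditions (H) and (V) hold.

By the second Borel--Cantelli lemma, the $n$th block to the right of the origin has $\xi>n^{3/4}$ for infinitely many $n$. By the law of large numbers, it lies in $[0,T]$, where $T=Cn$. For such $n$, let $[z-R,z+R]$ be the part of the block on which $V=1$. Along this sequence $T/R^2\to0$.

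Let $u$ be a solution of \eqref{hj} with $\eps=1$ and datum $0$. By Proposition \ref{pde}(ii), $t\inf G\le u\le t(\sup G+\beta)$. The function
\[
\Big(\inf G+\beta-\frac{2\beta T}{R^2}\Big)t-\frac{\beta T}{R^2}(x-z)^2
\]
is a subsolution in $(0,T)\times(z-R,z+R)$ and is at most $t\inf G$ on the parabolic boundary. Put $\eps=2/T$ and $u^\eps(t,x)=\eps u(t/\eps,x/\eps)$. Proposition \ref{pde}(i) gives
\[
u^\eps(1,\eps z)\ge\inf G+\beta-o(1),\qquad |\eps z|\le2 .
\]
Dually, $u^\eps(1,\eps z')\le\sup G+o(1)$, where $z'$ is the midpoint of the part on which $V=0$. Homogenization would give $\inf G+\beta\le\cH(0)\le\sup G$, contrary to $\osc G<\beta$.\qed

\subsection{Proof of Theorem \ref{main4}(c)}
Let $a\equiv1$. By (R) we may assume that the traverse $[p,q]$ satisfies $G(p)=\lambda-\beta$. There are points $p<r_1<r<r_2<q$ with $G'<0$ on $[r_1,r_2]$. Put $v=(\lambda-G(r))/\beta\in(0,1)$.

For any potential with values in $[0,1]$, the interval $[p,q]$ is forward invariant for \eqref{ode}, and solutions in it satisfy $|f'|\le\beta$. They tend to $p$ if $V\equiv1$ and to $q$ if $V\equiv0$. If $V\equiv v$, then $r$ is an equilibrium, and every other solution in $[p,q]$ eventually stays outside $[r_1,r_2]$.

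Fix $\eta>0$ with $4\beta\eta<\min\{r-p,q-r\}$. A block of type $k\ge1$ starts at the value $v$. It then has four plateaus, with values $1,0,1,v$, each preceded by a linear ramp of length $\eta$. Let $\rho$ be the solution of \eqref{ode} that equals $r$ at the start of the block. We choose the lengths of the plateaus in turn.
\begin{itemize}
\item The first has length $k$.
\item The second has length at least $k$, and is so long that $\rho>(r+q)/2$ at its end.
\item The third is chosen so that $\rho=r$ at the start of the fourth. This is possible by continuity: that value of $\rho$ exceeds $r$ if the third length is $0$, and is below $r$ if it is large.
\item The fourth is so long that the solutions which start the block at $r_1$ and $r_2$ end it below $r_1$ and above $r_2$, respectively.
\end{itemize}
Give every type positive probability, keeping the mean length finite. The resulting medium satisfies (H) and (V).

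The flow across any block maps $[r_1,r_2]$ onto a larger interval. So every value in $[r_1,r_2]$, prescribed at an endpoint of a block, extends to a solution $\R\to[p,q]$. The least and greatest solutions $\R\to[p,q]$ are therefore distinct, hence strictly ordered. They are the monotone limits, as $y\to-\infty$, of the solutions with $f(y)=p$ and $f(y)=q$, so they are stationary processes. By \eqref{mean}, their two different means both belong to $P_J$. By Theorem \ref{main4}(a), $P_J$ is an interval of positive length.\qed

\begin{thebibliography}{99}

\bibitem{AT} S.~N. Armstrong and H.~V. Tran, \emph{Stochastic homogenization of viscous Hamilton--Jacobi equations and applications}, Anal. PDE 7 (2014).

\bibitem{ATY} S.~N. Armstrong, H.~V. Tran and Y.~Yu, \emph{Stochastic homogenization of nonconvex Hamilton--Jacobi equations in one space dimension}, J. Differential Equations 261 (2016).

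\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{D1} A.~Davini, \emph{Stochastic homogenization of nondegenerate viscous HJ equations in 1d}, arXiv:2306.12145.

\bibitem{D2} A.~Davini, \emph{Stochastic homogenization of a class of quasiconvex and possibly degenerate viscous HJ equations in 1d}, arXiv:2402.17031.

\bibitem{D3} A.~Davini, \emph{Stochastic homogenization of quasiconvex degenerate viscous HJ equations in 1d}, arXiv:2402.17795.

\bibitem{DK17} A.~Davini and E.~Kosygina, \emph{Homogenization of viscous and non-viscous HJ equations: a remark and an application}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1608.01893.

\bibitem{DK} A.~Davini and E.~Kosygina, \emph{Stochastic homogenization of a class of nonconvex viscous HJ equations in one space dimension}, arXiv:2002.02263.

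\bibitem{DKY} A.~Davini, E.~Kosygina and A.~Yilmaz, \emph{Stochastic homogenization of nonconvex viscous Hamilton--Jacobi equations in one space dimension}, Comm. Partial Differential Equations 49 (2024).

\bibitem{DF} L.~E. Dubins and D.~A. Freedman, \emph{Invariant probabilities for certain Markov processes}, Ann. Math. Statist. 37 (1966).

\bibitem{FFZ} W.~M. Feldman, J.-B. Fermanian and B.~Ziliotto, \emph{An example of failure of stochastic homogenization for viscous Hamilton--Jacobi equations without convexity}, arXiv:1905.07295.

\bibitem{FS} W.~M. Feldman and P.~E. Souganidis, \emph{Homogenization and non-homogenization of certain non-convex Hamilton--Jacobi equations}, arXiv:1609.09410.

\bibitem{Gao} H.~Gao, \emph{Random homogenization of coercive Hamilton--Jacobi equations in 1d}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{Jin} G.~Jin, \emph{Adding viscosity can destroy stochastic homogenization of quasiconvex Hamilton--Jacobi equations}, arXiv:2612.01450.

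\bibitem{KY1} E.~Kosygina and A.~Yilmaz, \emph{Loss of quasiconvexity in the periodic homogenization of viscous Hamilton--Jacobi equations}, arXiv:2309.09343.

\bibitem{KY2} E.~Kosygina and A.~Yilmaz, \emph{Homogenization of nonconvex viscous Hamilton--Jacobi equations in stationary ergodic media in one dimension}, arXiv:2403.15963.

\bibitem{KYZ} E.~Kosygina, A.~Yilmaz and O.~Zeitouni, \emph{Homogenization of a class of one-dimensional nonconvex viscous Hamilton--Jacobi equations with random potential}, arXiv:1710.03087.

\bibitem{NP} J.~Neveu and J.~Pitman, \emph{Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion}, S\'eminaire de Probabilit\'es XXIII, Lecture Notes in Math. 1372, Springer, 1989.

\bibitem{Y1} A.~Yilmaz, \emph{Stochastic homogenization and effective Hamiltonians of HJ equations in one space dimension: the double-well case}, Calc. Var. Partial Differential Equations 60 (2021).

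\bibitem{Y2} A.~Yilmaz, \emph{Stochastic homogenization of a class of quasiconvex viscous Hamilton--Jacobi equations in one space dimension}, arXiv:2010.01719.

\bibitem{YZ} A.~Yilmaz and O.~Zeitouni, \emph{Nonconvex homogenization for one-dimensional controlled random walks in random potential}, Ann. Appl. Probab. 29 (2019).

\bibitem{Z} B.~Ziliotto, \emph{Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample}, arXiv:1512.06375.

\end{thebibliography}

\end{document}
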